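# A direct proof of the Mou–Zhang theorem on anti-monotone master equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mou and Zhang proved global well-posedness of the mean field game master equation with common noise under an anti-monotonicity condition. We give an elementary proof that needs no convexity of the Hamiltonian. Their hypotheses imply two scalar Riccati inequalities. These make an explicit time-stepping scheme stable on every time interval, and the limit of the scheme is the classical solution. We use no propagation of monotonicity, no local existence theorem and no continuation argument.

## 1. The theorem

### Setting

Subscripts denote derivatives; for example, $H_{px}$ is the Jacobian of $H_p$ in $x$. The Lions derivative $F_\mu(x,\mu,y)$ on $(\mathcal P_2(\mathbb R^d),W_2)$ has one more Euclidean variable than $F$. A *derivative of order $j$* is obtained by differentiating $j$ times, each time in $\mu$ or in any Euclidean variable present. If $z$ lists all the Euclidean variables of a function, we measure its growth by
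$$w(z,\mu)=\Big(1+|z|^2+\int|y|^2\mu(dy)\Big)^{1/2}.$$

Fix $T>0$ and $\beta\ge0$. The master equation is
$$V_t+\mathcal DV-H(x,\mu,V_x)-\int V_\mu(t,x,\mu,y)\cdot H_p\big(y,\mu,V_x(t,y,\mu)\big)\mu(dy)=0,\qquad V(T)=G,\tag{1}$$
where
$$\mathcal DF=\frac{1+\beta^2}2\Big(\operatorname{tr}F_{xx}+\int\operatorname{tr}F_{\mu y}\,d\mu\Big)+\beta^2\int\operatorname{tr}F_{x\mu}\,d\mu+\frac{\beta^2}2\iint\operatorname{tr}F_{\mu\mu}\,d\mu\,d\mu .$$

Call $F(t,x,\mu)$ *regular* if it meets the hypotheses of Itô's formula. That is, $F,F_t,F_x,F_\mu$ and the derivatives in $\mathcal DF$ are continuous, and the $L^2(\mu)$ or $L^2(\mu\otimes\mu)$ norms of $F_\mu,F_{\mu y},F_{x\mu},F_{\mu\mu}$ are bounded on compact sets. A *classical solution* is a regular solution.

The following standing assumption is contained in Assumptions 3.2 and 6.1 of [MZ]. All numbering refers to the arXiv version of that paper.

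**(S)** The functions $G,H,G_x,H_x,H_p$ have continuous derivatives up to order 3. Those of total order at least 2, counted as derivatives of $G$ or $H$, are bounded. For a constant matrix $A$ and constants $g,h,L>0$,
$$|G_{xx}|\le g,\qquad |H_{xx}|\le h,\qquad |H_{px}-A|,\ |H_{pp}|,\ |H_{x\mu}|,\ |H_{p\mu}|\le L .$$

Matrix norms are operator norms. Put $\underline\kappa(M)=\min_{|v|=1}v\cdot Mv$ and $a=\underline\kappa(A)-L$. Let $\kappa'$ be the least real part of an eigenvalue of $A$. Let $L^A$ be the infimum of $|Z|^2|Z^{-1}|^2$ over the Jordan decompositions $A=ZJZ^{-1}$.

A continuous kernel $\Phi(x,\mu,y)$ and a random variable $\xi\in L^2$ define the operator
$$\Phi[\xi]\eta=\tilde{\mathbb E}\big[\Phi(\xi,\mathcal L_\xi,\tilde\xi)\tilde\eta\big],$$
where tildes denote an independent copy. Let $\|\Phi\|_{i,j}$ be the supremum of its $L^i\to L^j$ norm over all $\xi$ on all probability spaces. Measures of full support are dense, so $\|\Phi\|_{1,\infty}=\sup|\Phi|$.

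### The hypotheses of Mou and Zhang

Let $\bar\Lambda\ge1$, $0<\underline\gamma<\overline\gamma$, $\lambda_0,\lambda_2>0$, $\lambda_3\ge0$ and $\lambda_1\in\mathbb R$. Put
$$K=g\bar\Lambda+\sqrt{(1+g\bar\Lambda)^2-1},\qquad \Sigma=\underline\gamma\lambda_0+2\lambda_3,\qquad \theta=\frac{\overline\gamma(1+K)}{2\sqrt\Sigma},\qquad l=|\lambda_1| .$$
Here $K$ is the constant $L^u_{xx}(\theta_3)$ of [MZ], since the discriminant in its definition vanishes at $\theta_3$. Define the symmetric matrices $A_1=\operatorname{diag}\big(4(1-\theta),\,2\lambda_2,\,(1-\theta)\Sigma\big)$ and
$$A_2=\begin{pmatrix}\lambda_0&\lambda_0+K&|\lambda_0-\lambda_1/2|+\lambda_3+K\\ *&l+\lambda_2K&l/2+\lambda_2(1+K)+\lambda_3\\ *&*&l+2\lambda_3\end{pmatrix}.$$

**(M1)** (Anti-monotonicity.) For all $\xi,\eta\in L^2$, with $P=G_{xx}(\xi,\mathcal L_\xi)$ and $Q=G_{x\mu}[\xi]$,
$$\mathbb E\big[\lambda_0\,\eta\cdot P\eta+\lambda_1\,\eta\cdot Q\eta+|P\eta|^2+\lambda_2|Q\eta|^2-\lambda_3|\eta|^2\big]\le0 .$$

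**(M2)** $\underline\gamma\le g$, $\ \overline\gamma>1$, $\ \theta<1$, $\ L^A\le\bar\Lambda$, and $h\le\min\{\overline\gamma a,\ 2g(\kappa'-1)\}$.

**(M3)** The quadratic form of $aA_1-LA_2$ is nonnegative on $[0,\infty)^3$.

Theorem 7.1 of [MZ] also assumes $H_{xx}\ge\underline\gamma aI$, $\kappa'\ge\theta_3$ and $|A|+L\le\overline\gamma a$. We do not need these.

### The forward–backward systems

We use the product space of [MZ]. The filtration $\mathcal F^0$ is generated by the common Brownian motion $B^0$. The filtration $\mathcal F$ is generated by $B^0$, an independent Brownian motion $B$ and an atomless initial $\sigma$-field. Write $\mathbb E_t=\mathbb E[\,\cdot\,|\mathcal F_t]$. For processes, tildes denote conditionally independent copies given $B^0$, and $\tilde{\mathbb E}$ integrates out the copy.

Fix $t_0$, points $x,y,\mathbf e\in\mathbb R^d$ and $\xi\in L^2(\mathcal F_{t_0})$. By conditioning on $\mathcal F^0_{t_0}$, we may take $\mu=\mathcal L(\xi|\mathcal F^0_{t_0})$ deterministic. Put $N_t=B_t-B_{t_0}+\beta(B^0_t-B^0_{t_0})$.

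Solutions are continuous adapted processes on $[t_0,T]$ with square-integrable supremum. We write backward equations with conditional expectations. Their $Z$-components are then uniquely determined by martingale representation.

The first system is
$$X_t=\zeta-\int_{t_0}^tH_p(X_s,\rho_s,Y_s)ds+N_t,\qquad Y_t=\mathbb E_t\Big[G_x(X_T,\rho_T)-\int_t^TH_x(X_s,\rho_s,Y_s)ds\Big].\tag{F1}$$
Its solution is denoted $(X^\zeta,Y^\zeta)$, and $\rho_s=\mathcal L(X^\xi_s|\mathcal F^0_s)$. It is solved first for $\zeta=\xi$, and then for $\zeta\in\mathbb R^d$ with the same $\rho$.

Let the indices $i=1,2,3$ stand for $\zeta=y,\xi,x$ respectively. Given processes $(\eta^i,\chi^i)$ and a function $F(x,\mu,p)$, put
$$\delta^iF=F_x\eta^i+F_p\chi^i+\mathbf 1_{i\ne1}\sum_{j=1,2}\tilde{\mathbb E}\big[F_\mu(\tilde X^j)\tilde\eta^j\big],$$
with the derivatives evaluated at $(X^i,\rho,Y^i)$. The three linearized systems are
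$$\dot\eta^i=-\delta^iH_p,\qquad \eta^i_{t_0}=\mathbf 1_{i=1}\mathbf e,\qquad \chi^i_t=\mathbb E_t\Big[(\delta^iG_x)_T-\int_t^T\delta^iH_x\,ds\Big].\tag{F2}$$
The last equation is
$$\mathcal Y_t=\mathbb E_t\Big[G(x+N_T,\rho_T)-\int_t^TH\big(x+N_s,\rho_s,V_x(s,x+N_s,\rho_s)\big)ds\Big].\tag{F3}$$
Together these are the six systems in [MZ, Theorem 7.1].

> **Theorem 1.** Assume (S) and (M1)–(M3).
>
> (a) Equation (1) has a classical solution with $V_{xx}$ and $V_{x\mu}$ bounded, $|V_x|\le Cw$ and $|V|\le Cw^2$.
>
> (b) Every classical solution $V'$ with bounded $V'_{xx}$ and $V'_{x\mu}$ satisfies $V'_x=V_x$. If $\beta=0$, or if $V'$ has polynomial growth in $w$, then $V'=V$.
>
> (c) The systems (F1)–(F3) have unique solutions, and
> $$Y^x_{t_0}=V_x(t_0,x,\mu),\qquad \chi^3_{t_0}=V_{x\mu}(t_0,x,\mu,y)\,\mathbf e,\qquad \mathcal Y_{t_0}=V(t_0,x,\mu).$$

This is [MZ, Theorem 7.1] with three corrections to its wording. Section 6 shows that each is necessary.

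- Condition (M3) is what the proof in [MZ] uses. It is printed there as $a\ge\underline\kappa(A_1^{-1}A_2)L$, where the largest eigenvalue is needed.
- The gradient $V_x$ has linear growth and need not be bounded.
- For $\beta>0$, uniqueness of $V$ requires a growth condition.

### Previous proofs and what is new

The proof in [MZ] follows the strategy of Gangbo, Mészáros, Mou and Zhang [GMMZ]. It propagates (M1) along smooth solutions, derives Lipschitz bounds, estimates $V_{xx}$ through a backward SDE, and continues a local solution. The local theory is imported from [GMMZ]; a general version now appears in [MZZ].

The simplest later proof that I know is by Bansil and Mészáros [BM]. They observed that well-posedness comes from the size of $H_{xp}$ rather than from anti-monotonicity, and they reduce to the displacement monotone case by a canonical transformation. The reduction is short. However, it assumes that $H$ is strongly convex in $p$, which [MZ] does not, and it relies on the global well-posedness theory of [GMMZ, BMM].

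Our proof covers the whole theorem and invokes no well-posedness result for master equations or forward–backward systems. It passes through the following condition: there are $r,q,\sigma>0$ and $\Lambda\ge1$ such that
$$|e^{-sA}|^2\le\Lambda e^{-2\sigma s}\ \ (s\ge0),\qquad \Lambda g\le r,\qquad \Lambda(h+2Lr+Lr^2)<2\sigma r,\tag{R1}$$
$$\|G_{x\mu}\|_{2,2}\le q,\qquad L\big(q^2+(1+2r)q+1+r\big)<2aq.\tag{R2}$$

> **Proposition 2.** Under (S), conditions (M1)–(M3) imply (R1) and (R2).

> **Theorem 3.** Under (S), (R1) and (R2), all the conclusions of Theorem 1 hold.

What is new is this reduction and the explicit construction that proves Theorem 3. Several underlying ideas are known.

- Cardaliaguet, Cirant and Porretta [CCP] construct short-time solutions by splitting and compactness. One of their substeps solves a first-order master equation, whereas both of ours are explicit.
- Riccati bounds for decoupling fields appear in [MWZZ].
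- Improving a $W_2$ bound to a $W_1$ bound is an idea of [GMMZ].
- Working with $V_x$ follows [MZ]; see also [BLL].
- The decoupling argument in Section 5 goes back to [MPY].

Besides elementary calculus, we use martingale representation, the solvability of Lipschitz conditional McKean–Vlasov SDEs, and the following formula.

**Itô's formula** [CD, Theorem 4.17]. Let $F$ be regular. Let $dX=\alpha\,dt+dN$ and $dX'=\alpha'dt+dN$, with square-integrable initial values and adapted square-integrable drifts. Put $\nu_t=\mathcal L(X'_t|\mathcal F^0_t)$. Then
$$dF(t,X_t,\nu_t)=\big(F_t+\mathcal DF+F_x\alpha+\tilde{\mathbb E}[F_\mu(\tilde X')\tilde\alpha']\big)dt+F_x\,dN+\beta\,\tilde{\mathbb E}[F_\mu(\tilde X')]\,dB^0 .$$

## 2. Proof of Proposition 2

Put $k=a/L$, which is positive by (M3). Put $r=K/2$ and $u=\overline\gamma(r+\frac12)=\theta\sqrt\Sigma$. The definition of $K$ gives
$$\underline\gamma\le g\le g\bar\Lambda=\frac{2r^2}{1+2r}<r.\tag{2}$$

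Test (M3) on the vector $(u,v,1)$ with $v>0$. In the form of $A_1$, use
$$(1-\theta)(4u^2+\Sigma)=\big(1-\theta(1-2\theta)^2\big)\Sigma\le\lambda_0r+2\lambda_3 .$$
In the form of $A_2$, discard some positive terms. With $c(v)=r+(1+2r)/v$, this gives
$$k(\lambda_0r+2\lambda_3+2\lambda_2v^2)>\lambda_0u(u+2v)+2\lambda_3(1+u+v)+2\lambda_2v^2c(v)+lv(v+1).\tag{3}$$
We use (3) for two values of $v$.

**Proof of (R2).** Let $q$ be the positive root of $\lambda_2q^2=lq+\lambda_3+\lambda_0r$. For $\|\eta\|_2=1$, (M1) and (2) give $\lambda_2\|Q\eta\|_2^2\le l\|Q\eta\|_2+\lambda_3+\lambda_0r$. Hence $\|G_{x\mu}\|_{2,2}\le q$.

Take $v=q$ in (3) and eliminate $\lambda_2q^2$:
$$k(3\lambda_0r+4\lambda_3+2lq)>\lambda_0r\Big[\frac{u(u+2q)}r+2c(q)\Big]+\lambda_3\big[2(1+u+q)+2c(q)\big]+lq\big[q+1+2c(q)\big].$$
Let $\Gamma=q+1+2r+(1+r)/q$. Since $u\ge r+\frac12$, the second and third brackets are at least $2\Gamma$ and $\Gamma$. The first is at least
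$$1+3r+2q+\frac{2+4r}q\ \ge\ \tfrac32\Gamma+\tfrac12\big(q+q^{-1}-1\big)\ >\ \tfrac32\Gamma .$$
Thus $2k>\Gamma$, which is (R2). In particular $k>r$.

**Proof of (R1).** If $h/L<2kr-r^2$, then (R1) holds with $\Lambda=1$ and $\sigma=\underline\kappa(A)=a+L$.

Suppose instead that $h/L\ge2kr-r^2$. Since $h\le\overline\gamma a$,
$$\overline\gamma\ge2r-r^2/k\ge r.\tag{4}$$
We claim that $k>r^2+\frac52r$.

Take $v=1/(2r)$. By (4), $u\ge r(r+\frac12)$, so $u(u+2v)/r\ge u+(2r+1)v=1+u+v$. Hence (3) gives
$$k>\min\{1+u+v,\ c(v)\}.$$
Since $c(v)=4r^2+3r$, we need only consider the case $k>1+u+v$. Then $k>1+r^2+r/2\ge\frac52r$, so (4) gives $\overline\gamma\ge\frac85r$. Inserting this in $k>1+u+v$ yields
$$k-r^2-\tfrac52r>\frac{(r-2)(6r-5)}{10}+\frac1{2r}.$$
The first fraction is nonnegative for $r\ge2$ and is always at least $-\frac{49}{240}>-\frac14$. So the right side is positive, and the claim follows.

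The claim gives $h/L\ge 2kr-r^2>2r(2r+r^2)$. Take $\Lambda=\bar\Lambda$ and $\sigma=\kappa'-1$. By $0<h\le2g\sigma$ and (2),
$$\Lambda(h+2Lr+Lr^2)<\Lambda h\,\frac{1+2r}{2r}\le2\sigma r .$$
Finally, a Jordan matrix is a diagonal matrix plus a commuting matrix of norm at most 1. Hence $|e^{-sJ}|\le e^{-\sigma s}$ and $|e^{-sA}|^2\le L^Ae^{-2\sigma s}$. ∎

## 3. Two operations and a compactness lemma

We recall two elementary facts. A continuous kernel $F_\mu=O(w)$ is the Lions derivative of $F$ exactly when
$$F(\mathcal L_{\xi+\eta})-F(\mathcal L_\xi)=\int_0^1\mathbb E\big[F_\mu(\mathcal L_{\xi+s\eta},\xi+s\eta)\,\eta\big]ds\qquad(\xi,\eta\in L^2).\tag{5}$$
Such a kernel is unique. Also, if $\Phi$ has continuous first derivatives of size $O(w)$, the Lions derivative of $\int\Phi(\mu,z)\mu(dz)$ at $y$ is $\Phi_z(\mu,y)+\int\Phi_\mu(\mu,z,y)\mu(dz)$.

In the next two paragraphs, $F$ has continuous derivatives of orders 1 to 3, all of size $O(w)$, and $0<\tau\le1$.

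**Averaging.** With independent Brownian motions $B^0,B^1,\dots,B^n$, put
$$\mathsf M_\tau F(x_1,\dots,x_n,\mu)=\mathbb E\,F\big((x_i+B^i_\tau+\beta B^0_\tau)_{i\le n},\ \mu*\mathcal N(\beta B^0_\tau,\tau I)\big).$$
Differentiating under the expectation gives $D\mathsf M_\tau F=\mathsf M_\tau DF$ for every derivative $D$. Also $\mathsf M_\tau(w^j)\le(1+C\tau)w^j$ for $j=1,2$.

For $n=1$, the variable $(\mathsf M_\tau F)_\mu[\xi]\eta$ is obtained by forming $F_\mu[\xi+B^1_\tau+\beta B^0_\tau]\eta$ with $B^0$ frozen, and then averaging over $B^1$ and $B^0$. By Jensen's inequality, $\mathsf M_\tau$ therefore increases neither $\|F_\mu\|_{i,j}$ nor the supremum of any norm of a derivative of $F$.

**Transport.** Let $b(x,\mu)\in\mathbb R^d$ have bounded continuous derivatives of orders 1 to 3. With $\phi=\mathrm{id}+\tau b(\cdot,\mu)$, put
$$\mathsf SF(x_1,\dots,x_n,\mu)=F\big(\phi(x_1),\dots,\phi(x_n),\phi_\#\mu\big).$$
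Suppressing the argument $\mu$, the chain rule reads
$$\begin{aligned}(\mathsf SF)_{x_i}&=\mathsf S(F_{x_i})\,(I+\tau b_x(x_i)),\\ (\mathsf SF)_\mu(y)&=\mathsf S(F_\mu)(y)\,(I+\tau b_x(y))+\tau\sum_i\mathsf S(F_{x_i})\,b_\mu(x_i,y)+\tau\int\mathsf S(F_\mu)(z)\,b_\mu(z,y)\,\mu(dz).\end{aligned}\tag{6}$$
By induction, a scalar derivative $D$ of order $|D|\in\{1,2,3\}$ satisfies
$$D(\mathsf SF)=\mathsf S(DF)+\sum\tau^m\!\int\mathsf S(D_0F)\,D_1b\cdots D_mb .\tag{7}$$
The sum is finite and depends only on $D$ and $d$. Each integral is against $\mu$ in some of the variables, possibly none. In each term,
$$m\ge1,\qquad |D_i|\ge1,\qquad \sum_{i=0}^m(|D_i|-1)=|D|-1 .$$
Indeed, one more differentiation raises the order of exactly one factor, and may add a factor $\tau b_x$ or $\tau b_\mu$. Thus **for $|D|\ge2$, each term has at most one factor of order $|D|$.**

**Compactness.** Fix $C_0$. Let $\mathcal K$ be the set of functions $F(x,\mu)$ with $|F|\le C_0w^2$ whose derivatives of orders 1 and 2 satisfy
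$$|DF|\le C_0w,\qquad |DF(z,\mu)-DF(z',\mu')|\le C_0\big(w(z,\mu)+w(z',\mu')\big)\big(|z-z'|+W_2(\mu,\mu')\big).\tag{8}$$
By (5), bounds of size $O(w)$ on the derivatives of orders 1 to 3 imply (8) for some $C_0$.

**Lemma 4.** Every sequence in $\mathcal K$ has a pointwise convergent subsequence. If $F_n\in\mathcal K$ and $F_n\to F$ pointwise, then $F\in\mathcal K$ and $DF_n\to DF$ pointwise for $|D|\le2$.

*Proof.* The functions $DF_n$ with $|D|\le2$ are uniformly bounded and uniformly Lipschitz on bounded subsets of separable metric spaces. A diagonal argument gives a subsequence along which they all converge pointwise. Dominated convergence in (5), and in its Euclidean analogue, identifies the limits as the derivatives of $\lim F_n$. The bounds pass to the limit. Derivatives are unique, so no subsequence is needed if $F_n$ already converges. ∎

## 4. Existence: proof of Theorem 3(a)

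Let $\tau$ be small, with $T/\tau$ an integer. Start from $(U_0,V_0)=(G_x,G)$. Given $(U_n,V_n)$, put
$$\bar U=\mathsf M_\tau U_n,\qquad \bar V=\mathsf M_\tau V_n,\qquad b=-H_p(x,\mu,\bar U).$$
Let $\mathsf S$ be the transport along this $b$, and define
$$\boxed{\,U_{n+1}=\mathsf S\bar U-\tau H_x(x,\mu,\mathsf S\bar U),\qquad V_{n+1}=\mathsf S\bar V-\tau\big(\bar U\cdot b+H(x,\mu,\bar U)\big).\,}\tag{9}$$
By (S) and the chain rule, the derivatives of orders 1 to 3 are continuous and bounded for each $U_n$, and continuous and $O(w)$ for each $V_n$. We now make these bounds uniform.

Constants $C$ do not depend on $\tau$ or on $n\le T/\tau$. Call a nonnegative sequence *tame* if $m_0\le C$ and $m_{n+1}\le m_n+C\tau(1+m_n)$. A tame sequence is bounded uniformly for $n\le T/\tau$.

### Step 1. The Riccati bounds

This is the only step that uses (R1) and (R2). Define a norm on matrices by
$$|M|_*=\sup_{s\ge0}e^{2\sigma s}\big|e^{-sA^\top}Me^{-sA}\big| .$$
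Then $|M|\le|M|_*\le\Lambda|M|$ and $|e^{-\tau A^\top}Me^{-\tau A}|_*\le e^{-2\sigma\tau}|M|_*$. We claim that, for small $\tau$,
$$|(U_n)_x|_*\le r,\qquad \|(U_n)_\mu\|_{2,2}\le q.\tag{10}$$
This holds for $n=0$. Suppose it holds for $U_n$, and hence for $\bar U$.

Write $P=\bar U_x$ and $P'=\mathsf S(\bar U_x)$. Given $\xi$ with law $\mu$, write $Q=\bar U_\mu[\xi]$ and $Q'=\bar U_\mu[\xi+\tau b(\xi,\mu)]$. A hat denotes evaluation at $p=\mathsf S\bar U$. By (6),
$$(U_{n+1})_x=(I-\tau\hat H_{xp})\,P'\,(I+\tau b_x)-\tau\hat H_{xx},\tag{11}$$
$$(U_{n+1})_\mu[\xi]=(I-\tau\hat H_{xp})\big\{Q'(I+\tau b_x+\tau b_\mu)+\tau P'b_\mu\big\}-\tau\hat H_{x\mu},\tag{12}$$
where
$$b_x=-H_{px}-H_{pp}P,\qquad b_\mu=-H_{p\mu}-H_{pp}Q .$$
In (12), matrices are evaluated at $x=\xi$ and act by multiplication, while kernels act as integral operators.

The matrix (11) differs from $e^{-\tau A^\top}P'e^{-\tau A}$ by at most $\tau(h+2Lr+Lr^2)+C\tau^2$. By (R1), for small $\tau$,
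$$|(U_{n+1})_x|_*\le r-\tau\big[2\sigma r-\Lambda(h+2Lr+Lr^2)\big]+C\tau^2\le r .$$

Both $|I-\tau H_{px}|$ and $|I-\tau\hat H_{xp}|$ are at most $1-a\tau+C\tau^2$. So the $L^2\to L^2$ norm of (12) is at most
$$\begin{aligned}&(1-a\tau)\big\{q\big(1-a\tau+\tau L(r+1+q)\big)+\tau rL(1+q)\big\}+\tau L+C\tau^2\\ &\qquad\le q-\tau\big[2aq-L(q^2+(1+2r)q+1+r)\big]+C\tau^2 .\end{aligned}$$
By (R2), this is at most $q$ for small $\tau$. This proves (10).

### Step 2. A pointwise bound on $(U_n)_\mu$

The only term of (12) that is quadratic in $\bar U_\mu$ involves $\tau Q'H_{pp}Q$. We have
$$\|Q'H_{pp}Q\|_{L^2\to L^\infty}\le Lq\,\|\bar U_\mu\|_{2,\infty},\qquad \|Q'H_{pp}Q\|_{L^1\to L^\infty}\le L\,\|\bar U_\mu\|_{2,\infty}\|\bar U_\mu\|_{1,\infty}.$$
By (12) and the first inequality, $\|(U_n)_\mu\|_{2,\infty}$ is tame, hence bounded. By the second, $\|(U_n)_\mu\|_{1,\infty}=\sup|(U_n)_\mu|$ is then tame as well.

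### Step 3. Higher derivatives and growth

Let $[F]_j$ be the largest supremum norm of a scalar derivative of $F$ of order $j$. We have shown that $[U_n]_1\le C$.

Take $j=2$, and then $j=3$. The lower orders are already bounded, so the chain rule and (7) give
$$[b]_j\le C(1+[\bar U]_j),\qquad [\mathsf S\bar U]_j\le[\bar U]_j+C\tau(1+[\bar U]_j),\qquad [H_x(\cdot,\mathsf S\bar U)]_j\le C(1+[\mathsf S\bar U]_j).$$
Thus $[U_n]_j$ is tame. Hence $[U_n]_j+[b]_j\le C$ for $j=1,2,3$.

Next, $|\mathsf S\bar U-\bar U|\le C\tau\big(|b|+\int|b|\,d\mu\big)$ and $|b|\le C(w+|\bar U|)$. So $\sup|U_n|/w$ is tame, and consequently
$$|U_n|+|b|\le Cw,\qquad |\mathsf S\bar U-\bar U|\le C\tau w,\qquad \mathsf Sw\le(1+C\tau)w.\tag{13}$$

The source term $\bar U\cdot b+H(\cdot,\bar U)$ in (9) is therefore $O(w^2)$, and its derivatives of orders 1 to 3 are $O(w)$. By (7) and (13), the sequences
$$\sup|V_n|/w^2\qquad\text{and}\qquad\max_{1\le|D|\le3}\sup|DV_n|/w$$
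are tame. So $U_n$, $V_n$ and their averages all lie in one class $\mathcal K$.

### Step 4. $U_n$ is almost the gradient of $V_n$

Put $R_n=(V_n)_x-U_n$. Since $b=-H_p(\cdot,\bar U)$, the $x$-gradient of the source term is $b_x^\top\bar U+H_x(\cdot,\bar U)$. Hence
$$R_{n+1}=(I+\tau b_x^\top)\,\mathsf S\mathsf M_\tau R_n+\tau b_x^\top(\mathsf S\bar U-\bar U)+\tau\big(H_x(\cdot,\mathsf S\bar U)-H_x(\cdot,\bar U)\big).$$
By (13), the last two terms are $O(\tau^2w)$. Since $R_0=0$, we get $|R_n|\le C\tau w$.

### Step 5. The limit

Fix $(x,\mu)$. Uniformly over $F\in\mathcal K$ and over our fields $b$,
$$\mathsf M_\tau F-F=\tau\mathcal DF+o(\tau),\qquad \mathsf SF-F=\tau\Big(F_xb+\int F_\mu(y)\,b(y)\,\mu(dy)\Big)+o(\tau).\tag{14}$$
For the first expansion, Itô's formula gives $\mathsf M_\tau F-F=\int_0^\tau\mathsf M_s\mathcal DF\,ds$, and $\mathcal DF$ satisfies bounds of the form (8). For the second, use (5) and (8). The error is at most
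$$C(x,\mu)\,\tau\int(1+|y|)^2\min\{1,\tau(1+|y|)\}\,\mu(dy)=o(\tau).$$

Put $n(t)=\lfloor(T-t)/\tau\rfloor$. By (9) and (14), the pair $(U_{n(t)},V_{n(t)})$ changes by at most $C(x,\mu)(|t-t'|+\tau)$ between times $t$ and $t'$. Apply Lemma 4 at rational times. Along a subsequence $\tau\to0$, the pair then converges for every $(t,x,\mu)$ to a limit $(U,V)$ that is continuous in $t$. The averages $(\bar U,\bar V)$ have the same limit.

By Lemma 4, the derivatives of orders 1 and 2 converge too. Applied to sequences $t_k\to t$, the lemma also shows that the derivatives of $U$ and $V$ are continuous in $t$. By (8), they are jointly continuous. Step 4 gives $U=V_x$.

From now on, write $b=-H_p(x,\mu,U)$ and $f=H_x(x,\mu,U)$. Sum (9) over $n$, and use (14) and dominated convergence:
$$U(t)=G_x+\int_t^T\Big(\mathcal DU+U_xb+\int U_\mu b\,d\mu-f\Big)ds,\tag{15}$$
$$V(t)=G+\int_t^T\Big(\mathcal DV+(V_x-U)\cdot b+\int V_\mu\cdot b\,d\mu-H(x,\mu,U)\Big)ds .$$
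The integrands are continuous, so $U$ and $V$ are regular. Since $U=V_x$, the second equation is (1). The bounds in (a) pass to the limit. So do the bounds on the derivatives of $U$ of orders 1 and 2. ∎

## 5. Proof of Theorem 3(c) and (b)

Let $X,X',\alpha,\alpha',\nu$ be as in Itô's formula. Define the *drift defects*
$$\Delta=\alpha-b(t,X,\nu),\qquad \Delta'=\alpha'-b(t,X',\nu).$$
Itô's formula and (15) give
$$U(t,X_t,\nu_t)=\mathbb E_t\Big[G_x(X_T,\nu_T)-\int_t^T\big(f+U_x\Delta+\tilde{\mathbb E}[U_\mu(\tilde X')\tilde\Delta']\big)ds\Big].\tag{16}$$

### Systems (F1) and (F3)

Solve the Lipschitz equation $dX=b(t,X,\rho)dt+dN$, first from $\xi$ and then from $x$. The defects vanish, so (16) shows that $Y=U(t,X,\rho)$ solves (F1).

Conversely, take any solution of (F1) and put $z=Y-U(t,X,\rho)$. Its defect is at most $L|z|$. Subtracting (16), with $X'=X^\xi$, from (F1) gives
$$\mathbb E|z^\zeta_t|\le C\int_t^T\mathbb E\big[|z^\zeta_s|+|z^\xi_s|\big]ds .$$
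Gronwall's lemma gives $z^\xi=0$, and then $z^x=0$. So $X$ solves the Lipschitz equation above, which proves uniqueness.

Gronwall's lemma, applied conditionally on $B^0$, also gives
$$\sup_tw(0,\rho_t)\le C\Big(w(0,\mu)+\sup_t|B^0_t-B^0_{t_0}|\Big).\tag{17}$$
The right side has moments of all orders. Hence the data of (F3) are square integrable, and Itô's formula with (1) gives $\mathcal Y_t=V(t,x+N_t,\rho_t)$.

### Systems (F2) and the representation formula

Let the $\eta^i$ be any adapted, absolutely continuous processes with the prescribed initial values and square-integrable derivatives. Put $\psi^i=\dot\eta^i-\delta^ib$. We claim that
$$(\delta^iU)_t=\mathbb E_t\Big[(\delta^iG_x)_T-\int_t^T\Big(\delta^if+U_x\psi^i+\mathbf 1_{i\ne1}\sum_{j=1,2}\tilde{\mathbb E}[U_\mu(\tilde X^j)\tilde\psi^j]\Big)ds\Big].\tag{18}$$

To prove this, take $X=X^i+\varepsilon\eta^i$ in (16) and differentiate at $\varepsilon=0$. All coefficients in (16) have bounded continuous first derivatives. The difference quotients and limits below are therefore dominated by products of two square-integrable variables.

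For $i=1$, take $X'=X^2$. Then $\Delta'=0$, while $\Delta$ vanishes at $\varepsilon=0$ and has derivative $\psi^1$. This gives (18).

For $i=2,3$, add to the initial $\sigma$-field an independent coin with outcomes $j=1,2$ of probabilities $\pi_j>0$. On outcome $j$, let $X'=X^j+\varepsilon\eta^j/\pi_j$. Differentiate at $\varepsilon=0$, and then let $(\pi_1,\pi_2)\to(0,1)$. At $\varepsilon=0$,
$$W_2(\nu,\rho)^2\le\pi_1\tilde{\mathbb E}|\tilde X^1-\tilde X^2|^2\to0,\qquad |\Delta|+|\Delta'|\le CW_2(\nu,\rho).$$
There are three kinds of terms.

1. Terms in which the derivative falls on $U_x$ or $U_\mu$ contain a defect as a factor. Every factor $1/\pi_j$ is cancelled by the probability $\pi_j$, so these terms tend to zero.
2. By the same cancellation, the derivative of $F(X,\nu)$ tends to $\delta^iF$ for $F=U,G_x,f,b$. In particular, the derivative of $\Delta$ tends to $\psi^i$.
3. The derivative of $\Delta'$ on outcome $j$, multiplied by its probability, is
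$$\dot\eta^j-b_x\eta^j-\pi_j\sum_{m=1,2}\tilde{\mathbb E}\big[b_\mu(\tilde X^m)\tilde\eta^m\big],$$
with coefficients evaluated at $(X^j,\nu)$. This tends to $\psi^j$ for both $j=1$ and $j=2$.

This proves (18).

Now put $z^i=\chi^i-\delta^iU$. By the chain rule,
$$\delta^iH_p=-\delta^ib+H_{pp}z^i,\qquad \delta^iH_x=\delta^if+H_{xp}z^i .$$
So the forward equation in (F2) says that $\psi^i=-H_{pp}z^i$. By (18), the backward equation says that
$$z^i_t=-\mathbb E_t\int_t^T\Big(H_{xp}z^i-U_x\psi^i-\mathbf 1_{i\ne1}\sum_{j=1,2}\tilde{\mathbb E}[U_\mu(\tilde X^j)\tilde\psi^j]\Big)ds .$$
By Gronwall's lemma, applied for $i=1,2,3$ in turn, these two equations hold exactly when $z^i=\psi^i=0$. Thus (F2) is equivalent to
$$\dot\eta^i=\delta^ib,\qquad \chi^i=\delta^iU .$$
These are linear forward equations with bounded coefficients, so they have unique solutions. At time $t_0$ we obtain $\chi^3_{t_0}=U_\mu(t_0,x,\mu,y)\mathbf e$. This proves (c).

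### Uniqueness

Let $V'$ be as in (b). Then $U'=V'_x$ is continuous, and uniformly Lipschitz in $(x,\mu)$. Solve
$$dX=-H_p\big(X,\rho,U'(t,X,\rho)\big)dt+dN$$
from $\xi$, with $\rho$ the conditional law of that solution, and then from $x$. Let $X$ be either solution. Put $Y=U'(t,X,\rho)$, and $Y^v=U'(t,X+v,\rho)$ for $v\in\mathbb R^d$.

By Itô's formula and (1), the drift of $V'(t,X+v,\rho)-V'(t,X,\rho)$ is
$$H(X+v,\rho,Y^v)-H(X,\rho,Y)-H_p(X,\rho,Y)\cdot(Y^v-Y)=v\cdot H_x(X,\rho,Y)+O(|v|^2).$$
The remainder is uniform because $|Y^v-Y|\le C|v|$. The stochastic integrands are also bounded by $C|v|$.

Take conditional expectations and differentiate at $v=0$. This shows that $(X,Y)$ solves (F1). By uniqueness for (F1), $U'(t_0,x,\mu)=U(t_0,x,\mu)$.

So $\varphi=V'-V$ does not depend on $x$, and
$$\varphi_t+\mathcal D\varphi+\int\varphi_\mu\cdot b\,d\mu=0,\qquad \varphi(T)=0 .$$
By Itô's formula, $\varphi(t,\rho_t)$ is a local martingale. It is constant if $\beta=0$. By (17), it is a true martingale if $V'$ has polynomial growth. In both cases $\varphi(t_0,\mu)=0$.

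This proves Theorem 3. Together with Proposition 2, it proves Theorem 1. ∎

## 6. The three corrections are necessary

**The matrix condition.** The last step in the proof of [MZ, Theorem 4.1] uses exactly (M3). It holds whenever $a/L$ is at least the largest eigenvalue of $A_1^{-1}A_2$. In particular, it holds if $\underline\kappa$ in the printed condition is replaced by $\overline\kappa(M)=\max_{|v|=1}v\cdot Mv$.

With $\underline\kappa$ taken literally, the statement is false. Let $d=1$ and
$$H=3xp+\tfrac12x^2+\tfrac12p^2,\qquad G=-6x\int y\,\mu(dy).$$
Take $A=3$, $L=h=\bar\Lambda=1$, $g=\underline\gamma=\frac14$, $\overline\gamma=2$ and $(\lambda_0,\dots,\lambda_3)=(1,0,1,36)$. Then $a=2$, $K=1$, $\theta<1$ and $\theta_3=1+L\bar\Lambda(1+K)=3$. The middle diagonal entry of $A_1^{-1}A_2$ is $\frac12$, so $\underline\kappa(A_1^{-1}A_2)L\le a$. All the printed hypotheses hold.

For a solution of (F1), the means $m=\mathbb EX^\xi$ and $n=\mathbb EY^\xi$ satisfy $\dot m=-3m-n$, $\dot n=m+3n$ and $n_T=-6m_T$. With $t_0=0$, this gives
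$$m_0=m_T\Big(\cosh(\sqrt8\,T)-\tfrac3{\sqrt8}\sinh(\sqrt8\,T)\Big).$$
The bracket vanishes for some $T>0$, and then (F1) has no solution with $\xi=1$. By the uniqueness argument in Section 5, a classical solution with bounded $V_{xx}$ and $V_{x\mu}$ would produce one. So no such classical solution exists.

**Growth of $V_x$.** In [MZ, Example 7.2], $G$ is uniformly concave in $x$, so $V_x(T)=G_x$ is unbounded. The introduction of [MZ] also notes that $V$ is not Lipschitz.

**The uniqueness class.** Let $\beta>0$, $G=0$ and $H=3xp+\frac12x^2$. All the hypotheses hold with the constants above and $L$ small. Adding $\varphi(t,\int y\,d\mu)$ to $V$ gives another solution whenever
$$\varphi_t+\tfrac{\beta^2}2\varphi_{mm}-3m\varphi_m=0,\qquad \varphi(T,\cdot)=0 .$$
A change of variables turns this into the heat equation, so Tychonoff's example provides a nonzero $\varphi$. The new solution has the same $V_x$, $V_{xx}$ and $V_{x\mu}$.
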